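\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\overline\Omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\dx}{\,\mathrm dx}

\begin{document}

\title[Sharp concentration-compactness for double phase problems]{The sharp concentration-compactness principle for double phase problems with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
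We prove that the two phases of a double phase energy with variable exponents obey separate concentration-compactness principles, each with the Aubin--Talenti constant, even at points where the weight vanishes. For the critical term with continuous coefficients this characterizes all limit measures of weakly convergent sequences. The hypotheses are weaker than those of Ha and Ho, and examples show that the sharp inequalities fail in the borderline cases. As applications we find the exact energy cost of a loss of compactness and obtain multiplicity results, one of which needs no condition of Ambrosetti--Rabinowitz type.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the loss of compactness, and its effect on the number of solutions, in the critical double phase problem
\begin{equation}\label{P}
\begin{cases}
-M\left(\int_\Omega\mathcal A(x,\nabla u)\dx\right)\operatorname{div}A(x,\nabla u)=\lambda f(x,u)+\theta B(x,u)&\text{in }\Omega,\\
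u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a bounded Lipschitz domain, $\lambda,\theta>0$,
\[
\mathcal A(x,\xi)=\frac{|\xi|^{p(x)}}{p(x)}+a(x)\frac{|\xi|^{q(x)}}{q(x)},\qquad A=\nabla_\xi\mathcal A,
\]
$a\ge0$ and $1<p<q<N$. The function $f$ is subcritical, and the model for $B$ is $c_1|u|^{p^*-2}u+c_2a^{q^*/q}|u|^{q^*-2}u$, where $h^*=Nh/(N-h)$.

Such energies go back to Zhikov \cite{Z}; see \cite{CM} for their regularity theory. Their natural domain is the Musielak--Orlicz--Sobolev space $W_0^{1,\cH}(\Omega)$ with $\cH(x,t)=t^{p(x)}+a(x)t^{q(x)}$, studied in \cite{CGHW}. Ho and Winkert \cite{HW1} identified $t^{p^*}+a^{q^*/q}t^{q^*}$ as the critical growth for this space, and Cianchi and Diening \cite{CD} found the sharp Sobolev conjugate of a general Musielak--Orlicz function.

The basic tool at critical growth is the concentration-compactness principle (CCP) of Lions \cite{L}. It was extended to variable exponents in \cite{Fu,FS} and refined by means of localized Sobolev constants in \cite{FSS1}. Ha and Ho \cite[Theorem 2.1]{HH} proved a CCP in $W_0^{1,\cH}(\Omega)$ for Lipschitz $a,p,q$ with $q/p<1+1/N$. It relates the atoms $\nu_i$ of the critical term to the atoms $\mu_i$ of the energy by
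\begin{equation}\label{old}
S\min\big\{\nu_i^{1/p^*(x_i)},\nu_i^{1/q^*(x_i)}\big\}\le\max\big\{\mu_i^{1/p(x_i)},\mu_i^{1/q(x_i)}\big\},
\end{equation}
where $S$ is the embedding constant between the Luxemburg norms on $\Omega$. Later versions treat $\R^N$ \cite{HH2}, logarithmic double phase energies \cite{ACW}, and general Musielak--Orlicz spaces \cite{BB}. The general result of Bahrouni and Bahrouni \cite[Theorem 1.1]{BB} needs less regularity than \cite{HH}. For $\cH$ it requires $q<(\min p)^*$ where $a>0$, and its conclusion is again of the form \eqref{old}. In such an inequality the constant is not explicit and the exponents of the two phases are mixed.

Explicit constants have been obtained when each phase has a Sobolev inequality of its own. Colasuonno and Perera \cite{CP} take constant exponents and assume that $a$ is bounded away from zero on the support of the coefficient of the $q^*$-term. Perera and Winkert \cite{PW} find the exact compactness threshold for radial functions on $\R^N$ with $a=|x|^{-b}$, $b\ge 0$. For a weight with zeros, however, the inequality
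\begin{equation}\label{false}
\|a^{1/q}u\|_{q^*}\le C\|a^{1/q}\nabla u\|_q
\end{equation}
is false in general, as one sees by taking $u$ constant on the support of $a$.

Our main result, Theorem~\ref{T1}, says that \eqref{false} nevertheless holds for the concentrating part of every bounded sequence in $W_0^{1,\cH}(\Omega)$, with the best constant of the unweighted Sobolev inequality. This replaces \eqref{old} by an explicit condition which, for the model critical term, is also sufficient for a pair of measures to occur as a limit (Theorem~\ref{T2}). We need neither Lipschitz data nor $q<p^*$. The proof applies the classical Sobolev inequality to a regularized power of $a^{1/q}|u|$. Taking powers is a standard device, used for variable exponents in \cite{FSZ}. The additional step is to regularize in $x$ at the scale $|u|^{-p^*/N}$ and to discard the range in which the $p$-phase dominates.

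Section~\ref{S2} states the results, including the applications to \eqref{P}. Section~\ref{S3} collects facts on the function spaces. The CCP is proved in Section~\ref{S4} and the applications in Section~\ref{S5}.

\section{Main Results}\label{S2}

For $h\in C(\cl)$ we write $h^-=\min h$ and $h^+=\max h$. Functions in $L^1(\Omega)$ are regarded as measures on $\cl$, the symbol $\wsto$ denotes weak-$*$ convergence in $C(\cl)^*$, and $\mu\{x\}$ is the mass of $\mu$ at $x$. For a number $s\in(1,N)$ let
\[
S_s:=\inf\big\{\|\nabla U\|_s^s:\ U\in C_c^\infty(\R^N),\ \|U\|_{s^*}=1\big\}.
\]
The explicit formula of Aubin and Talenti \cite{Au,Ta} shows that $S_s$ is continuous in $s$.

Throughout, $a,p,q\in C(\cl)$ satisfy $a\ge0$ and $1<p<q<N$ on $\cl$, and $\kappa:=N(q-p)/p$. For $0<r\le1/2$ let $\omega(r)\in[0,\infty]$ be the least $\omega$ such that
\begin{equation}\label{omega}
|p(x)-p(y)|+|q(x)-q(y)|\le\frac{\omega}{\big|\log|x-y|\big|},\qquad a(x)\le(1+\omega)a(y)+\omega|x-y|^{\kappa(x)}
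\end{equation}
for all $x,y\in\cl$ with $0<|x-y|\le r$. We use two levels of regularity.
\begin{itemize}
\item[$(\cH_A)$] $\omega(0+)<\infty$.
\item[$(\cH_A^0)$] $\omega(0+)=0$.
\end{itemize}
For instance, let $a=d^m$ with $0\le d\in C^{0,\alpha}(\cl)$ and $m>0$. Then $(\cH_A)$ holds if $p,q$ are log-H\"older continuous and $q/p\le1+m\alpha/N$. Condition $(\cH_A^0)$ holds if $p,q$ are H\"older continuous and $q/p<1+m\alpha/N$. The case $m=\alpha=1$ contains the setting of \cite{HH}. Conditions on $a$ of the type \eqref{omega} appear in \cite{BCDM}, and $(\cH_A^0)$ is in the spirit of the vanishing (A1) condition of \cite{HO}.

To treat the phases together, put
\[
h_1=p,\quad b_1=1,\quad\Sigma_1=\{x\in\cl:a(x)=0\};\qquad h_2=q,\quad b_2=a^{1/q},\quad\Sigma_2=\operatorname{supp}a,
\]
and define the densities
\[
D_j(u):=(b_j|\nabla u|)^{h_j},\qquad E_j(u):=(b_j|u|)^{h_j^*}\qquad(j=1,2).
\]
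Thus $\cH(\cdot,|\nabla u|)=D_1(u)+D_2(u)$. The critical term is given by
\[
\cB(x,t):=\sum_{j=1}^2c_j(x)(b_j(x)|t|)^{r_j(x)},\qquad B(x,t):=\sum_{j=1}^2c_j(x)b_j(x)^{r_j(x)}|t|^{r_j(x)-2}t,
\]
under one of the following assumptions, the second being the model case.
\begin{itemize}
\item[$(\cH_B)$] $0\le c_j\in L^\infty(\Omega)$, $r_j\in C(\cl)$ and $1<r_j\le h_j^*$ on $\cl$ for $j=1,2$.
\item[$(\cH_B^*)$] $0\le c_j\in C(\cl)$ and $r_j\equiv h_j^*$ for $j=1,2$.
\end{itemize}
We set $\gamma_j(x):=\lim_{\rho\to0}\|c_j\|_{L^\infty(\Omega\cap B_\rho(x))}$ if $x\in\Sigma_j$ and $r_j(x)=h_j^*(x)$, and $\gamma_j(x):=0$ otherwise. In the model case $\gamma_j=c_j\mathbf 1_{\Sigma_j}$. Finally, $X:=W_0^{1,\cH}(\Omega)$.

\subsection{The concentration-compactness principle}

\begin{theorem}\label{T1}
Assume $(\cH_A)$. Let $u_n\wto u$ in $X$, $D_j(u_n)\wsto\mu^j$ and $E_j(u_n)\wsto\nu^j$ for $j=1,2$.
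\begin{itemize}
\item[(i)] We have $\mu^j\ge D_j(u)$, and $\nu^j-E_j(u)$ is a nonnegative measure concentrated on an at most countable subset of $\Sigma_j$. With $C$ depending only on $\Omega,a,p,q$,
\begin{equation}\label{rough}
\nu^j\{x\}^{1/h_j^*(x)}\le C\big(\mu^1\{x\}^{1/p(x)}+\mu^2\{x\}^{1/q(x)}\big)\quad\text{for all }x\in\cl.
\end{equation}
\item[(ii)] If $(\cH_A^0)$ holds, then for all $x\in\cl$,
\begin{equation}\label{sharp}
S_{p(x)}\,\nu^1\{x\}^{p(x)/p^*(x)}\le\mu^1\{x\}\qquad\text{and}\qquad S_{q(x)}\,\nu^2\{x\}^{q(x)/q^*(x)}\le\mu^2\{x\}.
\end{equation}
\end{itemize}
\end{theorem}

Let $u\in X$ and let $\mu,\nu$ be finite measures on $\cl$. We call $(u,\mu,\nu)$ \emph{attainable} if some sequence satisfies $u_n\wto u$ in $X$, $\cH(\cdot,|\nabla u_n|)\wsto\mu$ and $\cB(\cdot,u_n)\wsto\nu$. Define
\[
\Lambda(x,m):=\max\bigg\{\gamma_1(x)\Big(\frac m{S_{p(x)}}\Big)^{\frac{N}{N-p(x)}},\ \gamma_2(x)\Big(\frac m{S_{q(x)}}\Big)^{\frac{N}{N-q(x)}}\bigg\}.
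\]

\begin{theorem}\label{T2}
Assume $(\cH_A^0)$ and $(\cH_B)$. If $(u,\mu,\nu)$ is attainable, then there are at most countably many distinct points $x_i\in\cl$, $i\in I$, such that
\begin{equation}\label{char}
\mu\ge\cH(\cdot,|\nabla u|),\qquad\nu=\cB(\cdot,u)+\sum_{i\in I}\nu_i\delta_{x_i},\qquad0<\nu_i\le\Lambda\big(x_i,\mu\{x_i\}\big).
\end{equation}
Conversely, under $(\cH_B^*)$ every triple satisfying \eqref{char} is attainable.
\end{theorem}

\begin{remark}
In the model case, therefore, nothing can be added to \eqref{char}. Both \eqref{sharp} and \eqref{char} can fail under $(\cH_A)$ alone. Example~\ref{Ex} shows this for a Lipschitz weight with $q/p=1+1/N$, and for a log-H\"older exponent with $a\equiv0$.
\end{remark}

\subsection{Compactness and multiplicity of solutions}

Let $f$ be a Carath\'eodory function, $F(x,t):=\int_0^tf(x,s)\,\mathrm ds$ and $\widehat B(x,t):=\int_0^tB(x,s)\,\mathrm ds$. Conditions on $f$ are meant for a.a.\ $x$ and all $t$.
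\begin{itemize}
\item[$(\cF_0)$] For each $\eps>0$ there is $C_\eps$ such that $|f(x,t)|\le C_\eps+\eps\sum_jb_j(b_j|t|)^{h_j^*-1}$.
\item[$(\cF_1)$] $f$ is odd in $t$.
\end{itemize}
Condition $(\cF_0)$ allows growth beyond $p^*$. Solutions are weak solutions in $X$. We write
\[
J(u):=\int_\Omega\mathcal A(x,\nabla u)\dx,\qquad\Psi_\theta(u):=J(u)-\int_\Omega F(x,u)\dx-\theta\int_\Omega\widehat B(x,u)\dx,
\]
so that $\Psi_\theta$ is the energy of \eqref{P} for $M\equiv1$ and $\lambda=1$. Set
\[
m_j(x,\theta):=S_{h_j(x)}^{N/h_j(x)}\big(\theta\gamma_j(x)\big)^{1-N/h_j(x)}\in(0,\infty],\qquad c^*(\theta):=\frac1N\inf_{x\in\cl}\min_{j=1,2}m_j(x,\theta).
\]

\begin{theorem}\label{T3}
Assume $(\cH_A^0)$, $(\cH_B)$, $(\cF_0)$, and $q\le p^*$ on $\Sigma_1$. Let $\theta>0$.
\begin{itemize}
\item[(i)] Every bounded $(\mathrm{PS})_c$ sequence of $\Psi_\theta$ has a subsequence converging weakly to a critical point $u$, such that either the convergence is strong or $c\ge\Psi_\theta(u)+c^*(\theta)$.
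\item[(ii)] If $(\cH_B^*)$ holds, $f(\cdot,0)=0$ and $c^*(\theta)<\infty$, then there is a $(\mathrm{PS})_{c^*(\theta)}$ sequence converging weakly to $0$. Hence $c^*(\theta)$ cannot be increased in \textup{(i)}.
\end{itemize}
\end{theorem}

The threshold is the smaller of the two single-phase thresholds. Perera and Winkert \cite{PW} found this in their radial setting. Theorem~\ref{T1} makes it available for weights with zeros and for variable exponents.

\subsubsection{Problems that are sublinear at the origin}

We assume the following.
\begin{itemize}
\item[$(\cF_2)$] There is a ball $\Omega_0\subset\Omega$ such that $F(x,t)/|t|^{\inf_{\Omega_0}p}\to\infty$ as $t\to0$, uniformly in $\Omega_0$.
\end{itemize}

\begin{theorem}\label{T4}
Assume $(\cH_A^0)$, $(\cH_B)$ and $(\cF_0)$--$(\cF_2)$, and let $M$ be continuous near $0$ with $M(0)>0$. Then for all $\lambda,\theta>0$ problem \eqref{P} has a sequence of nontrivial solutions tending to $0$ in $X$.
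\end{theorem}

In \cite[Theorem 2.3]{HH} the parameter $\lambda$ is small and a modular Poincar\'e inequality is assumed. A result of the above type was obtained from $L^\infty$ bounds by Ho and Winkert \cite{HW2}. Like them we use a theorem of Kajikiya. We need no such bounds, and the gain is in the class of admissible $a,p,q$.

\subsubsection{Problems that are superlinear at infinity}

Let $\lambda_1\ge0$ be the infimum of $\int_\Omega|\nabla v|^{p}\dx\big/\int_\Omega|v|^{p}\dx$ over $X\setminus\{0\}$. Below, $\psi_0$ denotes a function in $L^1(\Omega)$.
\begin{itemize}
\item[$(\cF_3)$] $F(x,t)\le C\cB(x,t)+\psi_0(x)$, and there is a ball $\Omega_0\subset\Omega$ such that $F(x,t)/|t|^{\sup_{\Omega_0}q}\to\infty$ as $|t|\to\infty$, uniformly in $\Omega_0$.
\item[$(\cF_4)$] For some $\beta\in[q^+,\min\{r_1^-,r_2^-\})$, we have $\beta F(x,t)-f(x,t)t\le\frac{\beta-q^+}{q^+}\lambda_1|t|^{p(x)}+\psi_0(x)$.
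\end{itemize}

\begin{theorem}\label{T5}
Assume $(\cH_A^0)$, $(\cH_B)$, $(\cF_0)$, $(\cF_1)$ and $(\cF_3)$, and let $M\equiv1$, $\lambda=1$. For $n\in\mathbb N$ let $\Theta_n$ be the set of $\theta>0$ for which \eqref{P} has fewer than $n$ pairs of nontrivial solutions.
\begin{itemize}
\item[(i)] The outer measure of $\Theta_n\cap(0,\eps)$ is $O(\eps^{N/q^+})$ as $\eps\to0$. In particular, $\Theta_n$ has density zero at $0$.
\item[(ii)] If $(\cF_4)$ also holds, then $\Theta_n\cap(0,\eps)=\emptyset$ for small $\eps$.
\end{itemize}
\end{theorem}

Part (ii) contains \cite[Theorems 2.5 and 2.6]{HH}. Part (i) applies, for example, to $c_1\equiv1$ and $F(x,t)=|t|^\alpha(2+\sin(|t|^\delta))$ with $q^+<\alpha<\alpha+\delta<r_1^-$, for which $(\cF_4)$ fails.

\section{Variable exponent spaces}\label{S3}

\subsection{Lebesgue spaces with variable exponents}

We refer to \cite{DHHR}. For $m\in C(\cl)$ with $m^->1$, the space $L^{m(\cdot)}(\Omega)$ with the Luxemburg norm $\|\cdot\|_{m(\cdot)}$ is separable and reflexive, and H\"older's inequality holds up to a factor $2$. The integral $\int_\Omega|z|^m\dx$ lies between $\|z\|_{m(\cdot)}^{\min m}$ and $\|z\|_{m(\cdot)}^{\max m}$, where the extrema may be taken over the support of $z$. For $\eps>0$ there is $C_\eps$ such that
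\begin{equation}\label{elem}
\big||\xi+\zeta|^{m(x)}-|\xi|^{m(x)}\big|\le\eps|\xi|^{m(x)}+C_\eps|\zeta|^{m(x)}\quad\text{for all }x,\xi,\zeta.
\end{equation}
Part (i) of the next proposition follows from Vitali's theorem. Part (ii) is the Brezis--Lieb lemma \cite{BL}, whose proof uses only \eqref{elem}.

\begin{proposition}\label{Pconv}
Let $z_n$, scalar or vector valued, be bounded in $L^{m(\cdot)}(\Omega)$ and converge to $z$ in measure. Then
\begin{itemize}
\item[(i)] $\int_Y|z_n-z|^r\dx\to0$ if $Y\subset\cl$ is compact, $r$ is continuous and $1\le r<m$ on $Y$;
\item[(ii)] $|z_n|^m-|z_n-z|^m\to|z|^m$ in $L^1(\Omega)$.
\end{itemize}
\end{proposition}

\begin{proposition}[{\cite[Theorem 8.3.1]{DHHR}}]\label{Psob}
If $p$ is log-H\"older continuous and $1<p^-\le p^+<N$, then $\|v\|_{p^*(\cdot)}\le C\|\nabla v\|_{p(\cdot)}$ for all $v\in C_c^\infty(\Omega)$.
\end{proposition}

\subsection{The Musielak--Orlicz--Sobolev space}

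The Luxemburg norm $\|z\|_\cH$ of the modular $\int_\Omega\cH(x,|z|)\dx$ is equivalent to $\sum_j\|b_jz\|_{h_j(\cdot)}$. The space $X$ is the closure of $C_c^\infty(\Omega)$ with respect to $\|u\|_\cH+\|\nabla u\|_\cH$. It is isomorphic to a closed subspace of a product of variable exponent Lebesgue spaces, so it is separable and reflexive. By Rellich's theorem, weak convergence in $X$ implies convergence in measure. We put $\|u\|:=\|\nabla u\|_\cH$. Proposition~\ref{Pemb} will show that this is an equivalent norm.

\section{Proof of the Concentration-Compactness Principle}\label{S4}

Assume $(\cH_A)$. Fix $j\in\{1,2\}$ and write $h=h_j$, $b=b_j$. Let $O\subset\R^N$ be an open ball meeting $\Omega$, and set
\[
s:=\inf_{O\cap\Omega}h,\qquad k(x):=\frac{h^*(x)}{s^*},\qquad\bar k:=\sup_{O\cap\Omega}k,\qquad\sigma:=\sup_{O\cap\Omega}\Big(1-\frac sh\Big).
\]
Given $L,\eta>0$, define for $x\in\cl$ and $t>0$
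\[
e(x,t):=(b(x)t)^{h^*(x)},\qquad g(x,t):=\partial_t\big(e(x,t)^{1/s^*}\big)=\frac{k(x)}t\,e(x,t)^{1/s^*},\qquad\ell(x,t):=Lt^{-p^*(x)/N}.
\]
We call $(y,t)$ \emph{active} if $e(y,t)\ge\eta\,t^{p^*(y)}$. For $K>1$, the triple $(L,\eta,K)$ is \emph{admissible} if there is $T>1$ such that
\begin{equation}\label{adm}
g(y,t)\le Kg(x,t)\qquad\text{and}\qquad\frac{g(y,t)}{\ell(y,t)}\le K\frac{g(x,t)}{\ell(x,t)}
\end{equation}
whenever $x,y\in\cl$, $t\ge T$, $(y,t)$ is active and $|x-y|\le2\ell(y,t)$.

\begin{lemma}\label{Ladm}
There is an admissible triple, and for $j=1$ one can take $\eta=1/2$. Under $(\cH_A^0)$ every triple is admissible.
\end{lemma}

\begin{proof}
Fix $L$ and $\eta$. Let $t$ be large, let $(y,t)$ be active, and let $0<d:=|x-y|\le2\ell(y,t)$. Then $d\le2Lt^{-1/N}$, so $\log t\le2N|\log d|$. Put $\omega_t:=\omega(2Lt^{-1/N})$, which tends to $\omega(0+)$. Each $\psi\in\{p^*,h^*,h^*/h,\kappa\}$ is a Lipschitz function of $(p,q)$. Hence \eqref{omega} gives
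\begin{equation}\label{osc}
|\psi(x)-\psi(y)|\log t\le C\omega_t,\qquad d^{\kappa(x)}\le\exp(C\omega_t)\,d^{\kappa(y)}.
\end{equation}
In particular, $k(x)/k(y)\to1$ uniformly as $t\to\infty$, and $|\log\ell(x,t)-\log\ell(y,t)|\le C\omega_t$. It remains to estimate $|\log e(x,t)-\log e(y,t)|$. For $j=1$ this is at most $C\omega_t$, and the lemma follows.

Let $j=2$. Since $q(1-p^*/q^*)=p^*\kappa/N$, the pair $(y,t)$ is active exactly when
\[
a(y)\ge\eta^{q(y)/q^*(y)}\,t^{-p^*(y)\kappa(y)/N}.
\]
Therefore $|\log a(y)|\le C\log t$ for large $t$, and
\[
d^{\kappa(y)}\le\vartheta a(y),\qquad\text{where }\vartheta:=\max_{\cl}\,(2L)^\kappa\eta^{-q/q^*}.
\]
Applying the second inequality of \eqref{omega} in both directions, we get
\[
\frac{1-\omega_t\vartheta}{1+\omega_t}\le\frac{a(x)}{a(y)}\le1+\omega_t+\omega_t\exp(C\omega_t)\vartheta.
\]
Suppose $\omega(0+)\vartheta<1$. This is true for large $\eta$, and under $(\cH_A^0)$ it is true for every $\eta$. From $\log e=\frac{q^*}q\log a+q^*\log t$ and \eqref{osc} we obtain
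\[
|\log e(x,t)-\log e(y,t)|\le C\omega_t+C\Big|\log\frac{a(x)}{a(y)}\Big|.
\]
The right side is uniformly bounded for large $t$, and under $(\cH_A^0)$ it tends to $0$ uniformly.
\end{proof}

The next lemma is our substitute for \eqref{false}.

\begin{lemma}\label{Lkey}
Let $(L,\eta,K)$ be admissible, with $T$ as above. For $v\in C_c^\infty(O\cap\Omega)$ put
\[
D=\int_\Omega D_j(v)\dx,\quad E=\int_\Omega E_j(v)\dx,\quad P=\int_\Omega E_1(v)\dx,\quad R=\int_\Omega e(x,\min\{|v|,T\})\dx.
\]
Then
\begin{equation}\label{key}
\Big(S_s^{1/s}-\frac KLP^{1/N}\Big)E^{1/s^*}\le K\bar k\,(D+\sigma E)^{1/s}+S_s^{1/s}(\eta P+R)^{1/s^*}.
\end{equation}
\end{lemma}

\begin{proof}
Set $\tilde g(x,t):=0$ for $t<T$. For $t\ge T$ set, with $\sup\emptyset=0$,
\[
\tilde g(x,t):=\sup\Big\{g(y,t)\Big(1-\frac{|x-y|}{\ell(y,t)}\Big)_+:\ y\in\cl,\ (y,t)\text{ active}\Big\}.
\]
Being active is a closed condition, so $\tilde g$ is upper semicontinuous. It has three properties:
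\begin{itemize}
\item[(a)] $0\le\tilde g\le Kg$;
\item[(b)] $\tilde g(x,t)\ge g(x,t)$ if $t\ge T$ and $(x,t)$ is active;
\item[(c)] $|\tilde g(x',t)-\tilde g(x,t)|\le\frac KL|x'-x|\,t^{p^*(x)/N}g(x,t)$ if $|x'-x|\le\min_y\ell(y,t)$.
\end{itemize}
Indeed, (a) follows from \eqref{adm}, and (b) from the choice $y=x$. In (c), only points $y$ with $|x-y|\le2\ell(y,t)$ contribute to either supremum. Their contributions differ by at most $|x'-x|g(y,t)/\ell(y,t)$, so \eqref{adm} applies again.

Let $G(x,t):=\int_0^t\tilde g(x,\tau)\,\mathrm d\tau$ and $w(x):=G(x,|v(x)|)$.

\emph{Lower bound for $w$.} The function $\tau\mapsto e(x,\tau)\tau^{-p^*(x)}$ is nondecreasing. So the $\tau\in(0,t]$ to which (b) does not apply form an interval with endpoints $0$ and some $\tau_0\le t$. Either $\tau_0\le\min\{t,T\}$, or $e(x,\tau_0)\le\eta\tau_0^{p^*(x)}\le\eta t^{p^*(x)}$. Since $G(x,t)\ge e(x,t)^{1/s^*}-e(x,\tau_0)^{1/s^*}$, we get
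\[
e(x,t)^{1/s^*}\le G(x,t)+\big(\eta t^{p^*(x)}+e(x,\min\{t,T\})\big)^{1/s^*}.
\]
Minkowski's inequality yields
\begin{equation}\label{low}
E^{1/s^*}\le\|w\|_{s^*}+(\eta P+R)^{1/s^*}.
\end{equation}

\emph{Upper bound for $\nabla w$.} Let $x,x'\in O\cap\Omega$, $t=|v(x)|$ and $t'=|v(x')|$. If $|x'-x|$ is smaller than a constant depending on $\|v\|_\infty$ and $L$, then (a) and (c) give
\[
|w(x')-w(x)|\le K\big|e(x,t')^{1/s^*}-e(x,t)^{1/s^*}\big|+\frac KL|x'-x|\,(t')^{p^*(x)/N}e(x,t')^{1/s^*}.
\]
As $k\ge1$ on $O\cap\Omega$, the function $w$ is Lipschitz with compact support in $O\cap\Omega$. It vanishes on the open set $\{|v|<T\}$, and a.e.\ elsewhere
\[
|\nabla w|\le Kk\,(b|v|)^{k-1}b|\nabla v|+\frac KLE_1(v)^{1/N}E_j(v)^{1/s^*}.
\]
We have $(k-1)s=h^*(1-s/h)$. By the weighted arithmetic-geometric mean inequality,
\[
\big((b|v|)^{k-1}b|\nabla v|\big)^s=E_j(v)^{1-s/h}D_j(v)^{s/h}\le D_j(v)+\sigma E_j(v).
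\]
Using H\"older's inequality with $1/s=1/N+1/s^*$ for the second term, we find
\[
S_s^{1/s}\|w\|_{s^*}\le\|\nabla w\|_s\le K\bar k(D+\sigma E)^{1/s}+\frac KLP^{1/N}E^{1/s^*}.
\]
Together with \eqref{low} this is \eqref{key}.
\end{proof}

Embeddings of the following kind are due to \cite{HW1,CD}. Lemma~\ref{Lkey} gives a short proof under our hypotheses.

\begin{proposition}\label{Pemb}
We have $\|b_ju\|_{h_j^*(\cdot)}\le C\|u\|$ for $u\in X$ and $j=1,2$. Consequently $\|\cdot\|$ is an equivalent norm on $X$, and $u_n\wto u$ in $X$ implies $\|u_n-u\|_\cH\to0$.
\end{proposition}

\begin{proof}
By density and Proposition~\ref{Psob} it suffices to treat $j=2$ and $u\in C_c^\infty(\Omega)$. Take $O\supset\cl$ and an admissible triple, and fix $\eps>0$ so small that $S_s^{1/s}\eps^{1/s^*}>K\bar k\eps^{1/s}$. If the inequality were false, there would be $v_n\in C_c^\infty(\Omega)$ with $E=\eps$ and $\|v_n\|\to0$. Along this sequence $D\to0$, $P\to0$ by Proposition~\ref{Psob}, and $R\to0$ by bounded convergence. Since $\sigma\le1$, this contradicts \eqref{key}. The last assertion follows from Proposition~\ref{Pconv}(i).
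\end{proof}

By density, \eqref{key} now holds for $v=\phi z$ with $\phi\in C_c^\infty(O)$ and $z\in X$.

\begin{proof}[\textbf{Proof of Theorem~\ref{T1}}]
The inequality $\mu^j\ge D_j(u)$ follows from the weak lower semicontinuity of $z\mapsto\int_\Omega\phi D_j(z)\dx$ for continuous $\phi\ge0$. Let $v_n=u_n-u$. By Proposition~\ref{Pconv}(ii),
\[
E_j(v_n)\wsto\bar\nu^j:=\nu^j-E_j(u)\ge0.
\]
Along a subsequence, $D_j(v_n)\wsto\bar\mu^j$. By \eqref{elem}, $|\mu^j-\bar\mu^j|\le\eps\bar\mu^j+C_\eps D_j(u)$ for each $\eps>0$. Hence $\bar\mu^j\{x\}=\mu^j\{x\}$ for all $x$, and clearly $\bar\nu^j\{x\}=\nu^j\{x\}$.

Apply \eqref{key} to $\phi v_n$, where $\phi\in C_c^\infty(O)$ and $0\le\phi\le1$. Then $R\to0$ by bounded convergence. Since $\|v_n\|_\cH\to0$,
\[
D\to\int\phi^{h_j}\,\mathrm d\bar\mu^j,\qquad E\to\int\phi^{h_j^*}\,\mathrm d\bar\nu^j,\qquad P\to\int\phi^{p^*}\,\mathrm d\bar\nu^1.
\]
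Put $\mathfrak m:=\sum_j(\bar\mu^j+\bar\nu^j)$. Given a Borel set $Y\subset O\cap\cl$, we let $\phi\to\mathbf 1_Y$ $\mathfrak m$-a.e.\ and obtain, for every admissible triple,
\begin{equation}\label{meas}
\Big(S_s^{1/s}-\frac KL\bar\nu^1(Y)^{1/N}\Big)\bar\nu^j(Y)^{1/s^*}\le K\bar k\big(\bar\mu^j(Y)+\sigma\bar\nu^j(Y)\big)^{1/s}+S_s^{1/s}\big(\eta\bar\nu^1(Y)\big)^{1/s^*}.
\end{equation}

(i) Take $O\supset\cl$, and let $Z$ be the complement in $\cl$ of the countable set of atoms of $\mathfrak m$. For $j=1$ and $\eta=1/2$, \eqref{meas} gives $\bar\nu^1(Y)\le C\mathfrak m(Y)^{s^*/s}$ whenever $\mathfrak m(Y)$ is small. Partition $Z$ into finitely many sets of $\mathfrak m$-measure at most $\eps$. Summing, we get $\bar\nu^1(Z)\le C\eps^{s^*/s-1}\mathfrak m(Z)$, so $\bar\nu^1(Z)=0$. For $j=2$ and $Y\subset Z$, \eqref{meas} now gives $\bar\nu^2(Y)\le C\mathfrak m(Y)^{s^*/s}$. Hence $\bar\nu^2(Z)=0$ in the same way.

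The measure $\bar\nu^2$ vanishes outside $\Sigma_2$ because every $E_2(v_n)$ does. Near a point where $a>0$, the sequence $v_n$ is bounded in $L^{q^*(\cdot)}$, so $\bar\nu^1$ vanishes there by Proposition~\ref{Pconv}(i). For \eqref{rough}, apply Proposition~\ref{Pemb} to $\phi v_n$ with $\phi\in C_c^\infty(B_\rho(x))$ and $0\le\phi\le1=\phi(x)$. Estimate the norms by powers of the modulars, let $n\to\infty$, and then let $\rho\to0$.

(ii) Use \eqref{meas} with $O=B_\rho(x)$ and $Y=\{x\}$. By Lemma~\ref{Ladm} we may let $K\to1$, $L\to\infty$ and $\eta\to0$. This gives
\[
S_s^{1/s}\,\nu^j\{x\}^{1/s^*}\le\bar k\big(\mu^j\{x\}+\sigma\nu^j\{x\}\big)^{1/s}.
\]
As $\rho\to0$ we have $s\to h_j(x)$, $\bar k\to1$ and $\sigma\to0$, and \eqref{sharp} follows.
\end{proof}

For the converse in Theorem~\ref{T2} we superpose concentrating functions, as in the $\Gamma$-convergence arguments of \cite{AG,FSS2}. Each of them will be seen by one phase only.

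Let $x_0\in\cl$. Put $j=1$ if $a(x_0)=0$ and $j=2$ if $a(x_0)>0$, and let $h_0=h_j(x_0)$. Since $\Omega$ is Lipschitz, there are balls $B_{\eps_n}(y_n)\subset\Omega$ with $\eps_n\to0$ and $|y_n-x_0|\le C\eps_n$. For $U\in C_c^\infty(B_1(0))$ define
\begin{equation}\label{bub}
w_n(x):=b_j(x_0)^{-1}\eps_n^{1-N/h_0}\,U\Big(\frac{x-y_n}{\eps_n}\Big).
\end{equation}

\begin{lemma}\label{Lbub}
Under $(\cH_A^0)$ we have $w_n\wto0$ in $X$,
\[
D_j(w_n)\wsto\|\nabla U\|_{h_0}^{h_0}\delta_{x_0},\qquad E_j(w_n)\wsto\|U\|_{h_0^*}^{h_0^*}\delta_{x_0},
\]
and the two densities of the other phase tend to $0$ in $L^1(\Omega)$.
\end{lemma}

\begin{proof}
For $\psi\in\{p,q,p^*,q^*,q^*/q,\kappa\}$ we have $\eps_n^{\psi(x)-\psi(x_0)}\to1$ uniformly on $B_{\eps_n}(y_n)$. A change of variables gives the two displayed limits. In what follows the exponents are evaluated at $x_0$. If $j=2$, the integrals of $D_1(w_n)$ and $E_1(w_n)$ are $O(\eps_n^{N(1-p/q)})$ and $O(\eps_n^{N(1-p^*/q^*)})$. If $j=1$, then $a=o(\eps_n^\kappa)$ on $B_{\eps_n}(y_n)$ by \eqref{omega}. So the integrals of $D_2(w_n)$ and $E_2(w_n)$ are $o(\eps_n^{\kappa+N-Nq/p})$ and $o(\eps_n^{\kappa q^*/q+N-Nq^*/p^*})$, and both exponents are zero. Finally, $w_n$ is bounded in $X$ and tends to $0$ in measure.
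\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T2}}]
\emph{Necessity.} Pass to a subsequence for which Theorem~\ref{T1} applies and $c_j(b_j|u_n-u|)^{r_j}\wsto\pi^j$. Then $\mu=\mu^1+\mu^2\ge\cH(\cdot,|\nabla u|)$, and $\nu=\cB(\cdot,u)+\pi^1+\pi^2$ by Proposition~\ref{Pconv}(ii). Since $z^{r_j}\le z^{h_j^*}+\min\{z,1\}$ for $z\ge0$, we have $\pi^j\le\|c_j\|_{L^\infty(O\cap\Omega)}\bar\nu^j$ on every open ball $O$. Also $\pi^j$ vanishes on $\{r_j<h_j^*\}$ by Proposition~\ref{Pconv}(i). Thus $\pi^j$ is purely atomic, and \eqref{sharp} gives
\begin{equation}\label{pi}
\pi^j\{x\}\le\gamma_j(x)\big(\mu^j\{x\}/S_{h_j(x)}\big)^{h_j^*(x)/h_j(x)}.
\end{equation}
Write $\mu^j\{x\}=t_j\mu\{x\}$ with $t_j\ge0$ and $t_1+t_2=1$. The right side of \eqref{pi} is at most $t_j\Lambda(x,\mu\{x\})$. Adding over $j$ proves \eqref{char}.

\emph{Sufficiency.} Fix $u$, and let $\mathcal K$ be the set of pairs $(\bar\mu,\bar\nu)$ for which $(u,\cH(\cdot,|\nabla u|)+\bar\mu,\cB(\cdot,u)+\bar\nu)$ is attainable. The mass of $\bar\mu$ bounds $\limsup\|u_n\|$, and the weak topologies involved are metrizable on bounded sets. By a diagonal argument, $\mathcal K$ is closed under weak-$*$ limits of sequences.

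Consider first finite sums $\bar\mu=\sum\mu_i\delta_{x_i}$ and $\bar\nu=\sum\nu_i\delta_{x_i}$ with $\mu_i>0$ and $0\le\nu_i\le\Lambda(x_i,\mu_i)$. For each $i$ choose $j$ with $x_i\in\Sigma_j$ that realizes the maximum in $\Lambda(x_i,\mu_i)$. For any $h_0\in(1,N)$, the values of $\|U\|_{h_0^*}^{h_0^*}$ for $U\in C_c^\infty(B_1(0))$ with $\|\nabla U\|_{h_0}^{h_0}=\mu_i$ fill an interval with endpoints $0$ and $(\mu_i/S_{h_0})^{h_0^*/h_0}$. Moreover $\{a>0\}$ is dense in $\Sigma_2$, and $c_2$, $q$, $S_q$ are continuous. After an arbitrarily small change of $x_i$ and $\nu_i$ we may therefore assume that $a(x_i)>0$ when $j=2$, and that
\[
\mu_i=\int|\nabla U_i|^{h_j(x_i)}\dx,\qquad\nu_i=c_j(x_i)\int|U_i|^{h_j^*(x_i)}\dx
\]
for some $U_i\in C_c^\infty(B_1(0))$. The corresponding functions $w_n^i$ from \eqref{bub} have disjoint supports for large $n$. By Lemma~\ref{Lbub} and Proposition~\ref{Pconv}(ii), the sequence $u+\sum_iw_n^i$ shows that $(\bar\mu,\bar\nu)\in\mathcal K$.

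In general let $\bar\mu=\mu-\cH(\cdot,|\nabla u|)$ and $\bar\nu=\nu-\cB(\cdot,u)$. Keep the masses of both measures at $x_1,\dots,x_l$ and drop the rest of $\bar\nu$. Partition $\cl$ into finitely many sets of diameter at most $1/l$, and in each set move the rest of $\bar\mu$ to one point. Since $\Lambda(x,\cdot)$ is nondecreasing, the resulting pair is of the kind just treated. It converges to $(\bar\mu,\bar\nu)$ as $l\to\infty$.
\end{proof}

\begin{example}\label{Ex}
Let $\Omega=B_1(0)$, $c_j\equiv1$ and $r_j=h_j^*$. Put $y_n=(2^{-n},0,\dots,0)$ and $\eps_n=2^{-n-3}$, so that the balls $B_{2\eps_n}(y_n)$ are disjoint. Let $\psi_n(x)=(1-|x-y_n|/\eps_n)_+$. Fix constants $1<p_0<q<N$ and $U\in C_c^\infty(B_2(0))$ with $U=1$ on $B_1(0)$. Set $u_n(x)=\eps_n^{1-N/p_0}U((x-y_n)/\eps_n)$, and let $H>0$.

(a) Take $p\equiv p_0$ and $a=H(\sum_n\eps_n\psi_n)^\kappa$. The sum is Lipschitz, so $(\cH_A)$ holds, and $a$ itself is Lipschitz if $q/p=1+1/N$. We have $D_2(u_n)\equiv0$, whereas
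\[
\int_\Omega E_2(u_n)\dx=H^{q^*/q}\int_{B_1(0)}(1-|z|)^{\kappa q^*/q}\,\mathrm dz.
\]
So the second inequality in \eqref{sharp} fails with any positive constant in place of $S_q$.

(b) Take $a\equiv0$ and $p=p_0+H\sum_{n\ge n_0}\psi_n/|\log\eps_n|$, with $n_0$ so large that $p<q$. This exponent is log-H\"older continuous, because $\min\{1,d/\eps_n\}/|\log\eps_n|\le1/|\log d|$ for $0<d<1$. From $p^*-p_0^*\ge p-p_0$ we get, for $n\ge n_0$,
\[
\int_\Omega E_1(u_n)\dx\ge\int_{B_1(0)}\exp\big(NH(1-|z|)/p_0^*\big)\,\mathrm dz.
\]

In both cases $u_n\wto0$, and neither $\mu=\|\nabla U\|_{p_0}^{p_0}\delta_0$ nor $\Lambda(0,\cdot)$ depends on $H$. Hence \eqref{sharp} and \eqref{char} fail for large $H$.
\end{example}

\section{Proofs of the Compactness and Multiplicity Results}\label{S5}

In this section $(\cH_A^0)$, $(\cH_B)$ and $(\cF_0)$ hold. By Proposition~\ref{Pemb}, the three terms of $\Psi_\theta$ are $C^1$ functionals on $X$ whose derivatives are bounded on bounded sets. If $u_n\wto u$ and $z_n\wto z$ in $X$, then $(\cF_0)$ and Vitali's theorem give
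\begin{equation}\label{vit}
F(\cdot,u_n)\to F(\cdot,u),\qquad f(\cdot,u_n)z_n\to f(\cdot,u)z,\qquad B(\cdot,u_n)z\to B(\cdot,u)z\qquad\text{in }L^1(\Omega).
\end{equation}
The function $c^*$ is positive and nonincreasing, and $c^*(\theta)\ge C^{-1}\theta^{1-N/q^+}$ for $\theta\le1$.

\begin{lemma}\label{Lps}
Let $\lambda,\theta\ge0$, $u_n\wto u$ in $X$, and $J'(u_n)-\lambda f(\cdot,u_n)-\theta B(\cdot,u_n)\to0$ in $X^*$. Then $J'(u)=\lambda f(\cdot,u)+\theta B(\cdot,u)$. Along a subsequence, \eqref{char} holds with
\begin{equation}\label{bal}
\mu=\cH(\cdot,|\nabla u|)+\theta\sum_{i\in I}\nu_i\delta_{x_i}.
\end{equation}
If $\theta=0$ or $I=\emptyset$, this subsequence converges strongly. Otherwise
\begin{equation}\label{atom}
\mu\{x_i\}=\theta\nu_i\ge Nc^*(\theta)\quad\text{for all }i\in I.
\end{equation}
\end{lemma}

\begin{proof}
Pass to a subsequence to which Theorem~\ref{T2} applies, and let
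\[
\Delta_n:=\big(A(\cdot,\nabla u_n)-A(\cdot,\nabla u)\big)\cdot\nabla(u_n-u)\ge0.
\]
Test the assumption with $\phi(u_n-u)$, where $\phi\in C^\infty(\cl)$. By \eqref{vit} and $\|u_n-u\|_\cH\to0$ we obtain $\Delta_n\wsto\theta\sum_i\nu_i\delta_{x_i}$. Thus $\int_Y\Delta_n\dx\to0$ for every compact $Y$ containing no $x_i$, and so $\Delta_n\to0$ in measure. By the strict monotonicity of $A(x,\cdot)$, we have $\nabla u_n\to\nabla u$ a.e.\ along a subsequence.

Vitali's theorem now gives $A(\cdot,\nabla u_n)\cdot\nabla z\to A(\cdot,\nabla u)\cdot\nabla z$ in $L^1(\Omega)$ for each $z\in X$. This yields the equation for $u$. It also yields $\Delta_n\wsto\mu-\cH(\cdot,|\nabla u|)$, which proves \eqref{bal}. If the last term in \eqref{bal} vanishes, Proposition~\ref{Pconv}(ii) gives strong convergence. Otherwise $0<\mu\{x_i\}=\theta\nu_i\le\theta\Lambda(x_i,\mu\{x_i\})$, which means that $\mu\{x_i\}\ge\min_jm_j(x_i,\theta)$.
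\end{proof}

\subsection{The compactness threshold}

Once \eqref{pi} and \eqref{bal} are known, part (i) of Theorem~\ref{T3} reduces to a finite-dimensional problem of the kind posed in \cite{CP} and solved in \cite{PW}. We include a proof.

\begin{proof}[\textbf{Proof of Theorem~\ref{T3}}]
(i) Apply Lemma~\ref{Lps} and suppose $I\ne\emptyset$. By \eqref{bal}, the nonnegative measures $\mu^j-D_j(u)$ are concentrated on the points $x_i$. Using \eqref{vit}, we find $c=\Psi_\theta(u)+\sum_i\varphi_i(1)$, where
\[
\varphi_i(t):=\sum_{j=1}^2\Big(\frac{t^{h_j}}{h_j}\mu^j\{x_i\}-\theta\frac{t^{h_j^*}}{h_j^*}\pi^j\{x_i\}\Big)
\]
and all functions are evaluated at $x_i$. By \eqref{bal}, $\varphi_i'(1)=0$. Since $q\le p^*$ whenever $\pi^1\{x_i\}>0$, the function $t^{1-q}\varphi_i'(t)$ is nonincreasing. Hence $\varphi_i$ is maximal at $t=1$. By \eqref{pi}, for every $t>0$,
\[
\varphi_i(1)\ge\varphi_i(t)\ge\sum_j\zeta_j\big(t^{h_j}\mu^j\{x_i\}\big),\qquad\zeta_j(m):=\frac m{h_j}-\frac{\theta\gamma_j}{h_j^*}\Big(\frac m{S_{h_j}}\Big)^{h_j^*/h_j}.
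\]
With $m_j=m_j(x_i,\theta)$, the function $\zeta_j$ increases from $0$ to $m_j/N$ on $[0,m_j)$. As $\nu_i>0$, some $j$ has $\mu^j\{x_i\}>0$ and $m_j<\infty$. Take the least $t$ for which $t^{h_j}\mu^j\{x_i\}=m_j$ for some $j$. Then one term of the sum equals $m_j/N$ and the other is nonnegative. So $\varphi_i(1)\ge c^*(\theta)$ for every $i$.

(ii) Let $x_0,j,h_0$ be as in \eqref{bub}, with $c_j(x_0)>0$. By continuity, $c^*(\theta)$ is the infimum of $m_j(x_0,\theta)/N$ over such points. The functional
\[
\Psi^\infty(U):=\int_{\R^N}\Big(\frac{|\nabla U|^{h_0}}{h_0}-\theta c_j(x_0)\frac{|U|^{h_0^*}}{h_0^*}\Big)\dx,\qquad U\in\mathcal D^{1,h_0}(\R^N),
\]
has an Aubin--Talenti function as a critical point, with $\|\nabla U\|_{h_0}^{h_0}=N\Psi^\infty(U)=m_j(x_0,\theta)$. By density and dilation invariance, there are $U\in C_c^\infty(B_1(0))$ for which these identities and $(\Psi^\infty)'(U)=0$ hold up to arbitrarily small errors. For the functions \eqref{bub}, Lemma~\ref{Lbub} gives $\Psi_\theta(w_n)\to\Psi^\infty(U)$. By a diagonal argument it remains to prove that
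\begin{equation}\label{der}
\limsup_n\|\Psi_\theta'(w_n)\|_{X^*}\le C\|(\Psi^\infty)'(U)\|,\quad\text{with $C$ independent of $U$}.
\end{equation}

Let $\|z_n\|\le1$ and $Z_n(\xi):=b_j(x_0)\eps_n^{N/h_0-1}z_n(y_n+\eps_n\xi)$. Changing variables as in Lemma~\ref{Lbub} and using Proposition~\ref{Pemb}, we get
\[
\int_{B_1(0)}\big(|\nabla Z_n|^{h_j(y_n+\eps_n\xi)}+|Z_n|^{h_j^*(y_n+\eps_n\xi)}\big)\,\mathrm d\xi\le C.
\]
So a subsequence converges weakly in $W^{1,s}(B_1(0))$ for each $s\in(1,h_0)$, with a bound independent of $s$. Its limit lies in $W^{1,h_0}(B_1(0))$ and has an extension $Z\in\mathcal D^{1,h_0}(\R^N)$ of norm at most $C$. In $\langle\Psi_\theta'(w_n),z_n\rangle$ the term with $f$ tends to $0$ by \eqref{vit}. The terms of the other phase tend to $0$ by Lemma~\ref{Lbub} and H\"older's inequality. In the two remaining terms, after rescaling, the coefficients of $\nabla Z_n$ and $Z_n$ converge uniformly. Hence $\langle\Psi_\theta'(w_n),z_n\rangle\to\langle(\Psi^\infty)'(U),Z\rangle$, which proves \eqref{der}.
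\end{proof}

\subsection{The sublinear case}

We use the following consequence of \cite[Theorem 1]{K}. Let $\Phi\in C^1(X,\R)$ be even and bounded below, vanish at $0$, and satisfy the Palais--Smale condition. Suppose that for every $l$ it is negative on a sphere centered at $0$ in some $l$-dimensional subspace. Then $\Phi$ has nonzero critical points tending to $0$.

\begin{proof}[\textbf{Proof of Theorem~\ref{T4}}]
Let $m_0=M(0)$. Choose $\tau>0$ such that $M$ is continuous with $M\ge m_0/2$ on $[0,2\tau]$, and $2q^+\tau<Nc^*(2\theta/m_0)$. Put $M_0(t)=M(\min\{t,2\tau\})$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,\tau]$ and $\chi=0$ on $[2\tau,\infty)$. Define $W(u)=\int_\Omega(\lambda F+\theta\widehat B)(x,u)\dx$, $\overline W=\sup_{J\le2\tau}|W|$ and
\[
\Phi(u):=\int_0^{J(u)}M_0(t)\,\mathrm dt+\overline W-\chi(J(u))\big(W(u)+\overline W\big).
\]
This functional is even, coercive and bounded below, and $\Phi(0)=0$. Moreover
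\[
\Phi'=\alpha J'-\chi(J)W',\qquad\alpha:=M_0(J)-\chi'(J)(W+\overline W)\ge m_0/2.
\]

Let $u_n$ be a Palais--Smale sequence; it is bounded by coercivity. Since $\langle\Phi'(u),u\rangle\ge m_0\tau$ when $J(u)\ge2\tau$, we have $J(u_n)<2\tau$ for large $n$. Along a subsequence $u_n\wto u$ and $\chi(J(u_n))/\alpha(u_n)\to\varrho\in[0,2/m_0]$. So Lemma~\ref{Lps} applies with parameters $\varrho\lambda$ and $\varrho\theta$. If $\varrho>0$, then $\mu(\cl)\le2q^+\tau<Nc^*(\varrho\theta)$, which rules out \eqref{atom}. In either case a subsequence converges strongly.

On a finite-dimensional subspace of $C_c^\infty(\Omega_0)$ all norms are equivalent, and $J(u)\le\|u\|^{\inf_{\Omega_0}p}$ for $\|u\|\le1$. By $(\cF_2)$ and $\widehat B\ge0$, $\Phi$ is negative on small spheres of this subspace. Hence $\Phi$ has nonzero critical points tending to $0$, and those with $J<\tau$ solve \eqref{P}.
\end{proof}

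\subsection{The superlinear case}

We use the minimax values of Ambrosetti and Rabinowitz \cite{AR}, as in \cite{HH}. Part (i) rests on the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{J}, which here also serves to exclude concentration.

\begin{proof}[\textbf{Proof of Theorem~\ref{T5}}]
Let $X_l\subset C_c^\infty(\Omega_0)$ be a subspace of dimension $l$. By $(\cF_0)$ and $(\cF_3)$ there is $R_l\ge l$ such that $\Psi_0\le0$ on the boundary of $Q_l:=\{u\in X_l:\|u\|\le R_l\}$. Let $\Gamma_l$ be the set of odd maps $g\in C(Q_l,X)$ equal to the identity on $\partial Q_l$, and put
\[
d_l(\theta):=\inf_{g\in\Gamma_l}\max_{Q_l}\Psi_\theta\circ g\qquad(\theta\ge0).
\]
Each $d_l$ is nonincreasing, and $d_l(0)<\infty$.

We claim that for each $H>0$ there is $l$ with $d_l(\theta)\ge H$ for all small $\theta$. Choose $\rho$ such that $J\ge H+2$ on the sphere $\|u\|=\rho$. Let $\{\xi_i\}$ be dense in $X^*$ and $Z_l=\bigcap_{i<l}\ker\xi_i$. Bounded sequences $z_l\in Z_l$ tend weakly to $0$. So by \eqref{vit} there is $l>\rho$ such that $\int_\Omega F(x,u)\dx\le1$ for $u\in Z_l$ with $\|u\|=\rho$. For such $u$ we have $\Psi_\theta(u)\ge H$ when $\theta$ is small. Every $g\in\Gamma_l$ takes such a value $u$, by the Borsuk--Ulam theorem on the boundary of $\{v\in Q_l:\|g(v)\|<\rho\}$. This proves the claim. Applying it $n$ times, we find $l_1,\dots,l_n$, $\theta_n\in(0,1)$ and $\bar d$ such that
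\[
1\le d_{l_1}(\theta)<\dots<d_{l_n}(\theta)\le\bar d\qquad\text{for }0\le\theta\le\theta_n.
\]
If $\theta\in\Theta_n\cap(0,\theta_n)$, one of these numbers is not a critical value of $\Psi_\theta$. So fix $l\in\{l_1,\dots,l_n\}$ and write $d=d_l$.

Let $0<\theta<\theta_n$ and $0<\delta<1/4$. Let $g\in\Gamma_l$ satisfy $\max\Psi_\theta\circ g\le d(\theta)+\delta$, and put $Y:=\{u\in g(Q_l):\Psi_\theta(u)\ge d(\theta)-\delta\}$. Then there is $u_\delta$ with
\begin{equation}\label{def}
|\Psi_\theta(u_\delta)-d(\theta)|\le2\delta,\qquad\operatorname{dist}(u_\delta,Y)\le2\sqrt\delta,\qquad\|\Psi_\theta'(u_\delta)\|_{X^*}\le8\sqrt\delta.
\end{equation}
Otherwise the quantitative deformation lemma \cite[Lemmas 2.3 and 3.1]{W} gives an odd continuous map that does not increase $\Psi_\theta$, fixes $\{\Psi_\theta\le0\}$ pointwise, and sends $Y$ into $\{\Psi_\theta\le d(\theta)-\delta\}$. Its composition with $g$ would contradict the definition of $d(\theta)$.

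(i) Suppose $d$ is differentiable at $\theta$, and let $V=|d'(\theta)|+2$. For small $\delta$ we can choose $g\in\Gamma_l$ with
\[
\max\Psi_\theta\circ g\le\max\Psi_{\theta-\delta/V}\circ g\le d(\theta-\delta/V)+\delta/V\le d(\theta)+\delta.
\]
For $u\in Y$ we then have
\[
\int_\Omega\widehat B(x,u)\dx=\frac V\delta\big(\Psi_{\theta-\delta/V}(u)-\Psi_\theta(u)\big)\le2V.
\]
By $(\cF_3)$, $J$ is bounded on $Y$ independently of $\delta$. Letting $\delta\to0$ in \eqref{def}, we obtain a bounded Palais--Smale sequence at level $d(\theta)$ whose limit measure satisfies $\nu(\cl)\le2V(q^*)^+$.

If $d(\theta)$ is not a critical value, \eqref{atom} gives $2V(q^*)^+\ge Nc^*(\theta)/\theta\ge C^{-1}\theta^{-N/q^+}$. For small $\eps$ and $\theta<\eps$ this forces $|d'(\theta)|\ge C^{-1}\eps^{-N/q^+}$. The monotone function $d$ is differentiable a.e., and $\int_0^{\theta_n}|d'|\,\mathrm d\theta\le\bar d$. By Chebyshev's inequality, the $\theta\in(0,\eps)$ for which $d(\theta)$ is not critical lie in a set of measure at most $C\bar d\eps^{N/q^+}$. Summing over $l_1,\dots,l_n$ proves (i).

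(ii) For every $\theta\in(0,\theta_n)$, \eqref{def} gives a Palais--Smale sequence $u_m$ at level $d(\theta)$. Put $\beta_0=1/\beta-1/\min\{r_1^-,r_2^-\}>0$. By $(\cF_4)$,
\[
\Psi_\theta(u_m)-\frac1\beta\langle\Psi_\theta'(u_m),u_m\rangle\ge\beta_0\theta\int_\Omega\cB(x,u_m)\dx-\frac{\|\psi_0\|_1}\beta.
\]
Together with $(\cF_3)$ this gives $J(u_m)\le C_\theta(1+\|u_m\|)$, so $u_m$ is bounded. The same inequality then gives $\beta_0\theta\nu(\cl)\le\bar d+\|\psi_0\|_1/\beta$. Since $c^*(\theta)\to\infty$ as $\theta\to0$, this excludes \eqref{atom} for all small $\theta$. By Lemma~\ref{Lps}, $d(\theta)$ is then a critical value.
\end{proof}

\end{document}
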